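# EXCEPTIONAL TIMES OF UNBOUNDED SUPPORT FOR STOCHASTIC HEAT EQUATIONS WITH JUMPS

Claude

*Autonomous unpublished manuscript*

We determine the Hausdorff dimension of the set of times at which a nonnegative solution of a stochastic heat equation has unbounded support, when the spatial motion has jumps and the noise coefficient is $u^\gamma$, $0<\gamma<1/2$. On $\mathbb Z^d$, the dimension is $1/(2-2\gamma)$ for every $d$ and every jump kernel. This solves a problem of Hughes and Ortgiese. On $\mathbb R$, for a symmetric Lévy generator of order $\alpha\in(1,2]$, it is $(\alpha+1-2\gamma)/(\alpha(2-2\gamma))$. In neither case does it depend on the tails of the jumps.

**1. Introduction.** Fix $\gamma\in(0,1/2)$. We are concerned with nonnegative solutions of finite mass of two equations: the lattice system

$$
(1.1)\qquad du_t(i)=\sum_{j\in\mathbb Z^d}\nu(i-j)\big(u_t(j)-u_t(i)\big)\,dt+u_t(i)^\gamma\,dW_t(i),\qquad i\in\mathbb Z^d,
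$$

and the fractional heat equation

$$
(1.2)\qquad \frac{\partial u}{\partial t}=-(-\Delta)^{\alpha/2}u+u^\gamma\dot W,\qquad x\in\mathbb R,\quad 1<\alpha<2.
$$

In (1.1), $\nu$ is a summable family of jump rates and the $W(i)$ are independent Brownian motions. In (1.2), $\dot W$ is space–time white noise.

Our object is the random set

$$
\mathcal E:=\{t>0:\operatorname{supp}u_t\text{ is unbounded}\}.
$$

Jumps carry mass arbitrarily far in an arbitrarily short time, while the noise removes small masses very quickly. The size of $\mathcal E$ measures the balance between the two effects.

For (1.1) with finitely supported initial data, Hughes and Ortgiese proved that $\mathcal E$ has Lebesgue measure zero ([6], Theorem 2.2). For nearest-neighbor jumps, they also showed that $\mathcal E$ is uncountable and dense up to the extinction time ([6], Theorem 2.3). They posed the problem of finding the Hausdorff dimension of $\mathcal E$ and deciding whether it depends on the tails of $\nu$.

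Our first result is that for (1.1), whatever $d$ and $\nu\ne0$,

$$
(1.3)\qquad \dim_{\rm H}\mathcal E=\frac1{2-2\gamma}\qquad\text{a.s.}
$$

Our second result is that for (1.2),

$$
(1.4)\qquad \dim_{\rm H}\mathcal E=\frac{\alpha+1-2\gamma}{\alpha(2-2\gamma)}\qquad\text{a.s.}
$$

The index $\alpha$ enters (1.4) only through the small-scale behavior of the motion: the formula is unchanged if the large jumps are replaced by any other symmetric ones. For (1.2), and for (1.1) with irreducible $\nu$, the times at which the support is the whole space have the same dimension as $\mathcal E$.

The exponents can be guessed as follows. A small lump of mass $m$, spread over a region of size $\ell$, has quadratic variation of order $m^{2\gamma}\ell^{1-2\gamma}$ per unit time. Its lifetime $\tau$ should therefore satisfy $m^{2-2\gamma}=\tau\ell^{1-2\gamma}$. With $\ell=1$ on the lattice and $\ell=\tau^{1/\alpha}$ on the line, this gives $m=\tau^\theta$, where $\theta$ is the right-hand side of (1.3) or (1.4). A steady inflow of mass creates such lumps at a rate of order $1/m=\tau^{-\theta}$. The tails of $\nu$ affect only the constant in this rate.

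The situation is different when the motion is continuous. For the Laplacian on $\mathbb R$ and any $\gamma\in(0,1)$, compact supports remain compact at all times, by work of Iscoe [7], Shiga [12] and Mueller and Perkins [9]; see also Krylov [8] and, for colored noise, Han, Kim and Yi [3]. For $\gamma=1/2$, (1.2) describes a superprocess, whose support at a fixed time is either empty or the whole line [1, 10]. There the times of *compact* support are the exceptional ones, and Hong and Mytnik [5] have shown that they have dimension one.

Like Krylov [8] and Hughes and Ortgiese [6], we compare a local mass with its quadratic variation. For the upper bound, we count visits of the local mass to a given small level, rather than its excursions from zero. On the line, the comparison comes from a space–time $L^2$ estimate, and mass near the edge of the cutoff is handled by a choice of radii modeled on Borel's growth lemma (see [4], Chapter 2). The lower bound rests on a product supermartingale. We use neither uniqueness in law nor the Markov property.

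**2. Main results.** We treat (1.1) and (1.2) together, in greater generality. The state space $\mathbb S$, the generator $L$ and the continuous noise coefficient $\sigma:[0,\infty)\to[0,\infty)$ are as in one of the following two cases.

(I) $\mathbb S=\mathbb Z^d$, $\nu$ is a nonzero finite measure on $\mathbb Z^d\setminus\{0\}$, and

$$
L\varphi(x)=\int\big(\varphi(x+z)-\varphi(x)\big)\,\nu(dz).
$$

We assume that $\sigma>0$ on $(0,\infty)$ and that $cy^\gamma\le\sigma(y)\le Cy^\gamma$ for $y\in[0,1]$, with $c,C>0$. Test functions are the finitely supported functions.

(II) $\mathbb S=\mathbb R$, $\nu$ is a nonzero symmetric Lévy measure, $a_0\ge0$, and

$$
L\varphi(x)=a_0\varphi''(x)+\frac12\int\big(\varphi(x+z)+\varphi(x-z)-2\varphi(x)\big)\,\nu(dz).
$$

We assume that for some $\alpha\in(1,2]$ and all large $|\xi|$,

$$
(2.1)\qquad c|\xi|^\alpha\le\Psi(\xi):=a_0\xi^2+\int(1-\cos\xi z)\,\nu(dz)\le C|\xi|^\alpha,
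$$

and that $cy^\gamma\le\sigma(y)\le Cy^\gamma$ for all $y\ge0$. Test functions are the elements of $C^2_b(\mathbb R)$.

Condition (2.1) places no restriction on the tails of $\nu$. In both cases we allow a continuous drift $f$ with $|f(y)|\le\Lambda y$.

We write $dx$ for counting measure or Lebesgue measure, and identify a function $v\ge0$ with the measure $v(x)\,dx$. We set $\langle v,\varphi\rangle=\int v\varphi\,dx$ and $|v|=\langle v,1\rangle$. Let $W$ be a white noise on $[0,\infty)\times\mathbb S$, relative to a filtration $(\mathcal F_t)$ satisfying the usual conditions.

A *solution* is a nonnegative predictable field $u$, with deterministic initial value and $0<|u_0|<\infty$, such that for every test function $\varphi$,

$$
(2.2)\qquad
\begin{aligned}
\langle u_t,\varphi\rangle={}&\langle u_0,\varphi\rangle+\int_0^t\big(\langle u_s,L\varphi\rangle+\langle f(u_s),\varphi\rangle\big)\,ds\\
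&+\int_0^t\!\!\int_{\mathbb S}\varphi(x)\,\sigma(u_s(x))\,W(ds,dx).
\end{aligned}
$$

The last term is required to be a well-defined continuous local martingale. We also require $t\mapsto u_t$ to be continuous, in $\ell^1(\mathbb Z^d)$ in case (I), and for the weak topology of finite measures in case (II). Our results hold for every solution, and we do not discuss existence; for the usual construction, see [12] and [6], Section 3.1.

Let $\zeta:=\inf\{t:|u_t|=0\}>0$ be the extinction time, and let

$$
\mathcal E^*:=\{t>0:\operatorname{supp}u_t=\mathbb S\}\subseteq\mathcal E.
$$

We denote packing dimension by $\dim_{\rm P}$.

THEOREM 2.1. *Let $u$ be a solution in case* (I). *Almost surely, for every nonempty open interval $I\subseteq(0,\zeta)$,*

$$
\dim_{\rm H}(\mathcal E\cap I)=\frac1{2-2\gamma},\qquad \dim_{\rm P}(\mathcal E\cap I)=1.
$$

*If the random walk with jump rates $\nu$ is irreducible, then the same is true of $\mathcal E^*$.*

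THEOREM 2.2. *Let $u$ be a solution in case* (II). *Almost surely, for every nonempty open interval $I\subseteq(0,\zeta)$,*

$$
\dim_{\rm H}(\mathcal E\cap I)=\frac{\alpha+1-2\gamma}{\alpha(2-2\gamma)},\qquad \dim_{\rm P}(\mathcal E\cap I)=1.
$$

*If $\operatorname{supp}\nu=\mathbb R$, then the same is true of $\mathcal E^*$.*

Both Hausdorff dimensions are less than one. In particular, a solution of (1.2) has compact support at almost every time, and unbounded support at a dense, uncountable set of times in $(0,\zeta)$, as conjectured in [6], Section 1. The initial value need not have compact support.

The following notation is used throughout. We put $\beta:=2\gamma\in(0,1)$, and let $\theta$ be the right-hand side of (1.3) in case (I) and of (1.4) in case (II). For $k\ge1$,

$$
m=m_k:=2^{-k},\qquad \tau=\tau_k:=m^{1/\theta},\qquad
\ell:=\begin{cases}1&\text{in case (I)},\\ \tau^{1/\alpha}&\text{in case (II)}.\end{cases}
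$$

Then

$$
(2.3)\qquad m^{2-\beta}=\tau\ell^{1-\beta},\qquad\text{and}\qquad k^4\tau/m\to0\quad\text{as }k\to\infty.
$$

The positive constants $c,C$ may change from line to line, but never depend on $k$ or on the spatial location.

Section 3 contains the upper bound $\dim_{\rm H}\mathcal E\le\theta$. In Section 4 we show that a region which receives mass is frequently occupied throughout a time interval of length $\tau$. The two theorems are deduced in Section 5.

**3. Local masses and the upper bound.** We begin with the total mass.

LEMMA 3.1. *The process $e^{-\Lambda t}|u_t|$ is a supermartingale. In particular, $u_t=0$ for $t\ge\zeta$.*

PROOF. Since $f(y)\le\Lambda y$ and $|u_t|\ge0$, it suffices to check that $|u_t|-\int_0^t\langle f(u_s),1\rangle\,ds$ is a local martingale. In case (II), take $\varphi=1$ in (2.2).

In case (I), take $\varphi=\mathbf 1_B$, let the finite set $B$ increase to $\mathbb Z^d$, and stop when $|u_t|$ reaches a given level. Here $L\mathbf 1_B\to0$ boundedly. All terms of (2.2) other than the stochastic integral converge boundedly on bounded time intervals. Hence so does the stochastic integral, and its limit is a martingale. $\square$

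To each $k\ge1$ and each $i\in\mathbb Z^d$ [with $d=1$ in case (II)] we attach two test functions $\varphi_{i,k}\le\chi_{i,k}$. In case (I), both equal $\mathbf 1_{\{i\}}$. In case (II), set

$$
r_k:=1+\frac1k,\qquad w:=\frac{r_k-r_{k+1}}3=\frac1{3k(k+1)},
$$

and

$$
B_p:=\{x:|x-i|\le r_{k+1}+pw\},\qquad p=0,1,2,3.
$$

Thus $B_0$ has radius $r_{k+1}$ and $B_3$ has radius $r_k$. We choose smooth functions, with second derivatives bounded by $Ck^4$, such that

$$
\mathbf 1_{B_0}\le\varphi_{i,k}\le\mathbf 1_{B_1},\qquad \mathbf 1_{B_2}\le\chi_{i,k}\le\mathbf 1_{B_3}.
$$

The supports of the $\chi_{i,k}$, $i\in\mathbb Z$, have bounded overlap, so

$$
\sum_i|\chi_{i,k}(x+z)+\chi_{i,k}(x-z)-2\chi_{i,k}(x)|\le Ck^4(1\wedge z^2),
$$

and likewise for $\varphi_{i,k}$. Consequently, for all $x$,

$$
(3.1)\qquad \sum_i\chi_{i,k}(x)\le C,\qquad \sum_i\big(|L\varphi_{i,k}(x)|+|L\chi_{i,k}(x)|\big)\le Ck^4.
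$$

These bounds also hold in case (I), because $\nu$ is finite.

Fix $n\in\mathbb N$, on which the constants in this section may depend. Define

$$
V_t=V^{i,k}_t:=\langle u_t,\varphi_{i,k}\rangle,\qquad Y_t=Y^{i,k}_t:=\langle u_t,\chi_{i,k}\rangle,
$$

and the closed random set

$$
A_{i,k}:=\{t\in[0,n]:\ |u_t|\le n,\ V_t\ge m/2,\ Y_t\le m\}.
$$

LEMMA 3.2. *Suppose that $t\in\mathcal E$, $t\le n$ and $|u_t|\le n$. Then for every $k_0\ge1$, there exist $k\ge k_0$ and $i$ such that $t\in A_{i,k}$.*

PROOF. In case (I), $u_t$ is summable and has infinitely many positive entries. Choose $i$ with $0<u_t(i)\le2^{-k_0}$, and then $k$ with $2^{-k-1}<u_t(i)\le2^{-k}$.

In case (II), $u_t$ is a finite measure with unbounded support, so there is $i\in\mathbb Z$ with

$$
u_t([i-1,i+1])>0,\qquad u_t([i-2,i+2])\le2^{-k_0}.
$$

The inequality $u_t([i-r_k,i+r_k])\le2^{-k}$ then holds for $k=k_0$ and fails for all large $k$. Take the largest $k$ for which it holds. Its validity at $k$ gives $Y_t\le m$, and its failure at $k+1$ gives $V_t>m/2$. $\square$

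The main estimate says that each visit to $A_{i,k}$ makes $Y$ accumulate quadratic variation of order $m^2$.

LEMMA 3.3. *There are $c>0$ and $k_1$ such that the following holds for all $k\ge k_1$ and all $i$. Let $S$ be a stopping time such that $S\in A_{i,k}$ on $\{S<\infty\}$, and let*

$$
R:=(S+\tau)\wedge\inf\{t\ge S:V_t\le m/4\ \text{ or }\ Y_t\ge2m\}.
$$

*Then*

$$
\mathbb E\big[\langle Y\rangle_R-\langle Y\rangle_S;\ S<\infty\big]\ge cm^2\,\mathbb P(S<\infty).
$$

We first derive the upper bound from this lemma, and prove the lemma at the end of the section.

PROPOSITION 3.4. *Almost surely, $\dim_{\rm H}\mathcal E\le\theta$.*

PROOF. Let $k\ge k_1$. Define stopping times

$$
S_1:=\inf A_{i,k},\qquad S_{p+1}:=\inf\big(A_{i,k}\cap[S_p+\tau,\infty)\big),
$$

and let $N_{i,k}$ be the number of those that are finite. Then $A_{i,k}$ is covered by $N_{i,k}$ intervals of length $\tau$.

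Let $R_p$ be associated with $S_p$ as in Lemma 3.3. The intervals $[S_p,R_p]$ have disjoint interiors and lie in $[0,n+1]$, and $Y\le2m$ on each of them. Hence

$$
(3.2)\qquad cm^2\,\mathbb E N_{i,k}\le\mathbb E\int_0^{n+1}\mathbf 1_{\{Y_t\le2m\}}\,d\langle Y\rangle_t.
$$

The function $F(y):=m(1-e^{-y/m})$ is concave, and satisfies $0\le F(y)\le y$ and $0\le F'\le1$ on $[0,\infty)$. Moreover, $F''\le-e^{-2}/m$ on $[0,2m]$. Let $b^{i,k}$ be the drift of $Y^{i,k}$ in (2.2). Itô's formula for $F(Y)$ and localization show that the right-hand side of (3.2) is at most

$$
2e^2m\Big(Y^{i,k}_0+\mathbb E\int_0^{n+1}|b^{i,k}_t|\,dt\Big).
$$

By (3.1), $\sum_iY_0^{i,k}\le C$ and $\sum_i|b^{i,k}_t|\le Ck^4|u_t|$. Using Lemma 3.1, we obtain

$$
\sum_i\mathbb EN_{i,k}\le Ck^4m^{-1}=Ck^4\tau_k^{-\theta}.
$$

For $s>\theta$, it follows that $\sum_{k\ge k_1}\sum_iN_{i,k}\tau_k^s<\infty$ a.s. By Lemma 3.2, the intervals counted in any tail of this series cover $\{t\in\mathcal E:t\le n,\ |u_t|\le n\}$. This set therefore has $s$-dimensional Hausdorff measure zero. Now let $n\to\infty$ and $s\downarrow\theta$. $\square$

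For case (II) of Lemma 3.3 we need some kernel estimates. Let $p_t$ be the probability density with Fourier transform $e^{-t\Psi}$. By (2.1), it is smooth, and all its derivatives are bounded when $t$ is bounded away from $0$.

LEMMA 3.5. *In case* (II), *for $0<r\le1$ and $0<t\le2$,*

$$
(3.3)\qquad a_0r^{-2}+\int\big(1\wedge (z/r)^2\big)\,\nu(dz)\le Cr^{-\alpha},
$$

$$
(3.4)\qquad \int p_t(z)^2\,dz\le Ct^{-1/\alpha},\qquad \int_{|z|\ge r}p_t(z)^2\,dz\le Cr^{-4}t^{2-1/\alpha}.
$$

PROOF. Since $1\wedge y^2\le C(1-y^{-1}\sin y)$, the left-hand side of (3.3) is at most $Cr\int_0^{1/r}\Psi(\xi)\,d\xi\le Cr^{-\alpha}$.

Fourier inversion gives $\|p_t\|_\infty\le Ct^{-1/\alpha}$, and hence the first bound in (3.4). The truncation inequality for characteristic functions gives

$$
\int_{|z|\ge r}p_t(z)\,dz\le r\int_0^{2/r}\big(1-e^{-t\Psi(\xi)}\big)\,d\xi\le Ctr^{-2}.
$$

If $|z|\ge r$, then, since $p_t=p_{t/2}*p_{t/2}$,

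$$
p_t(z)\le2\|p_{t/2}\|_\infty\int_{|y|\ge r/2}p_{t/2}(y)\,dy\le Cr^{-2}t^{1-1/\alpha}.
$$

The product of the last two bounds is the second bound in (3.4). $\square$

PROOF OF LEMMA 3.3. We may assume that $\mathbb P(S<\infty)>0$. We condition on this event and move the time origin to $S$. Then (2.2) and Lemma 3.1 still hold, with a random initial value satisfying

$$
|u_0|\le n,\qquad V_0\ge m/2,\qquad Y_0\le m.
$$

In particular, $\mathbb E|u_t|\le C$ for $t\le1$. Put $Q:=m^{-2}\,\mathbb E\langle Y\rangle_R$. We must bound $Q$ from below, so we may suppose that $Q\le1$.

*Step* 1. *The event $\{R<\tau\}$.* On this event, $V$ or $Y$ has moved by at least $m/4$ at time $R$. One of the two martingale parts or one of the two drift parts has then moved by at least $m/8$.

Since $\varphi_{i,k}\le\chi_{i,k}$, we have $\langle V\rangle_R\le\langle Y\rangle_R$. Each martingale part thus has second moment at most $Qm^2$ at time $R$. By (3.1), each drift part has expected total variation at most $Ck^4\tau$ on $[0,\tau]$. Therefore,

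$$
(3.5)\qquad \mathbb P(R<\tau)\le128\,Q+Ck^4\tau/m.
$$

It remains to prove that, for large $k$,

$$
(3.6)\qquad \mathbb P(R=\tau)\le CQ^{1/(2-\beta)}.
$$

Indeed, the two probabilities add up to one, so (2.3), (3.5) and (3.6) give $Q\ge c$.

In case (I), on $\{R=\tau\}$ we have $m/4\le Y_t\le2m$ for all $t\le\tau$. Hence $\langle Y\rangle_R\ge cm^\beta\tau=cm^2$ on this event, and $\mathbb P(R=\tau)\le CQ$. This implies (3.6). From now on we are in case (II).

*Step* 2. *A local $L^2$ bound.* We claim that

$$
(3.13')\qquad \mathbb E\int_0^R\!\!\int_{B_1}u_t(x)^2\,dx\,dt\le Cm^2\tau^{1-1/\alpha}.
$$

Fix $t,\varepsilon\in(0,\tau]$ and $x\in\mathbb R$. By the usual Riemann sum argument (compare [11], Section II.5), (2.2) extends to smooth time-dependent test functions with bounded derivatives. We apply it to $(s,y)\mapsto e^{-\Lambda s}p_{t+\varepsilon-s}(x-y)$. Since $f(y)\le\Lambda y$, this gives

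$$
\begin{aligned}
0\le e^{-\Lambda t}(p_\varepsilon*u_t)(x)\le{}&(p_{t+\varepsilon}*u_0)(x)\\
&+\int_0^t\!\!\int e^{-\Lambda s}p_{t+\varepsilon-s}(x-y)\,\sigma(u_s(y))\,W(ds,dy).
\end{aligned}
$$

On $\{t\le R\}$, the stochastic integral may be stopped at $R$. Set $g_s(y):=\int_{B_1}p_s(x-y)^2\,dx$. We square, integrate over $x\in B_1$, and use Minkowski's inequality and Itô's isometry:

$$
(3.7)\qquad
\begin{aligned}
\mathbb E\Big[\int_{B_1}(p_\varepsilon*u_t)^2\,dx;\ t\le R\Big]\le{}& C\,\mathbb E\big[\langle u_0,g_{t+\varepsilon}^{1/2}\rangle^2\big]\\
&+C\,\mathbb E\int_0^{t\wedge R}\!\!\int g_{t+\varepsilon-s}(y)\,\sigma(u_s(y))^2\,dy\,ds.
\end{aligned}
$$

The interval $B_1$ has length at most $4$ and is at distance $w$ from $B_2^c$. By (3.4), for $s\le2$,

$$
(3.8)\qquad \sup_{\mathbb R} g_s\le Cs^{-1/\alpha},\qquad \sup_{B_2^c}g_s+\int_{B_2^c}g_s(y)\,dy\le Ck^8s^{2-1/\alpha}.
$$

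Since $u_0(B_2)\le Y_0\le m$ and $|u_0|\le n$, the first term on the right of (3.7) is at most

$$
Ct^{-1/\alpha}(m+k^4\tau)^2\le Ct^{-1/\alpha}m^2,
$$

where we used (2.3).

In the second term, the integral over $B_2$ contributes at most

$$
C\,\mathbb E\int_0^{t\wedge R}(t-s)^{-1/\alpha}\,d\langle Y\rangle_s,
$$

because $\chi_{i,k}=1$ on $B_2$. On $B_2^c$ we use $\sigma(y)^2\le C(1+y)$ and (3.8). This part contributes at most

$$
Ck^8\tau^{2-1/\alpha}\int_0^\tau(1+\mathbb E|u_s|)\,ds\le Ck^8\tau^{3-1/\alpha}\le Ct^{-1/\alpha}m^2.
$$

These bounds do not depend on $\varepsilon$, and $p_\varepsilon*u_t\to u_t$ in $L^1$ as $\varepsilon\downarrow0$. By Fatou's lemma,

$$
\mathbb E\Big[\int_{B_1}u_t^2\,dx;\ t\le R\Big]\le Ct^{-1/\alpha}m^2+C\,\mathbb E\int_0^{t\wedge R}(t-s)^{-1/\alpha}\,d\langle Y\rangle_s.
$$

Since $\alpha>1$, the integral of the right-hand side over $t\in(0,\tau]$ is at most $C\tau^{1-1/\alpha}m^2(1+Q)$. This proves the claim.

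*Step* 3. *Interpolation.* The lower bound on $\sigma$ gives

$$
\mathbb E\int_0^R\!\!\int_{B_1}u_t(x)^\beta\,dx\,dt\le C\,\mathbb E\langle Y\rangle_R=CQm^2.
$$

On $\{R=\tau\}$, we have $u_t(B_1)\ge V_t\ge m/4$ for all $t\le\tau$. Write $u=(u^\beta)^{1/(2-\beta)}(u^2)^{(1-\beta)/(2-\beta)}$. By Hölder's inequality and Step 2,

$$
\begin{aligned}
\frac{m\tau}4\,\mathbb P(R=\tau)&\le\mathbb E\int_0^R\!\!\int_{B_1}u_t(x)\,dx\,dt\\
&\le C(Qm^2)^{1/(2-\beta)}\big(m^2\tau^{1-1/\alpha}\big)^{(1-\beta)/(2-\beta)}.
\end{aligned}
$$

Now $(1-1/\alpha)(1-\beta)/(2-\beta)=1-\theta$ and $m\tau^{1-\theta}=\tau$. The last expression is therefore $CQ^{1/(2-\beta)}m\tau$, and (3.6) follows. $\square$

**4. Intervals of positivity.** We start with a lemma on nonnegative semimartingales which receive immigration. Its bound involves only the total immigration, however that is distributed among the processes.

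LEMMA 4.1. *Let $K>0$, let $S$ be a stopping time, and let $Y^j$, $j\in J$, be finitely many continuous nonnegative semimartingales of the form*

$$
dY^j_t=b^j_t\,dt+dM^j_t,
$$

*where the $M^j$ are local martingales with $\langle M^j,M^{j'}\rangle=0$ for $j\ne j'$. Suppose that there are continuous adapted processes $a^j\ge0$ such that, for $t<S$,*

$$
(4.1)\qquad b^j_t\ge a^j_t-\frac K\tau Y^j_t,\qquad d\langle M^j\rangle_t\le\frac K\tau\,m^{2-\beta}(Y^j_t)^\beta\,dt.
$$

*Let $F$ be the event that $S\ge2\tau$ and $\sum_jY^j_t=0$ for some $t\in[\tau,2\tau]$. Then*

$$
\mathbb E\Big[\mathbf 1_F\exp\Big(\frac{e^{-4K}}m\int_0^\tau\sum_ja^j_t\,dt\Big)\,\Big|\,\mathcal F_0\Big]\le1.
$$

PROOF. Define

$$
H(z):=\frac1{h}\int_z^\infty\exp(-|r|^{2-\beta})\,dr,\qquad h:=\Gamma\Big(1+\frac1{2-\beta}\Big)\le1.
$$

Then $H$ is positive, decreasing and of class $C^2$, and $H(0)=1$. For $z\ge0$,

$$
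(4.2)\qquad 0\le H''(z)\le2z^{1-\beta}|H'(z)|,\qquad H(z)\le\exp(-z^{2-\beta})\le|H'(z)|.
$$

The bound on $H$ follows from $(z+r)^{2-\beta}\ge z^{2-\beta}+r^{2-\beta}$ for $r\ge0$.

For $t\le2\tau$, put

$$
\lambda_t:=e^{2K(t/\tau-2)}\in[e^{-4K},1],\qquad z^j_t:=\lambda_tY^j_t/m.
$$

By (4.1), before time $S$ the drift of $z^j$ is at least $e^{-4K}a^j/m+Kz^j/\tau$, and its quadratic variation grows at rate at most $K(z^j)^\beta/\tau$. By Itô's formula and (4.2), the drift of $H(z^j)$ is at most

$$
|H'(z^j)|\Big(-\frac{e^{-4K}a^j}m-\frac{Kz^j}\tau+\frac{Kz^j}\tau\Big)\le-\frac{e^{-4K}a^j}m\,H(z^j).
$$

Since the $M^j$ are orthogonal, the process

$$
Z_t:=\exp\Big(\frac{e^{-4K}}m\int_0^t\sum_ja^j_s\,ds\Big)\prod_jH(z^j_t),
$$

stopped at $S\wedge2\tau$, is a nonnegative supermartingale with $Z_0\le1$. Stop it also at the first time $t\ge\tau$ at which all the $Y^j$ vanish. On $F$, the product equals one at that time, and the lemma follows by optional stopping. $\square$

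Let $\mathcal O$ be the countable family of singletons in case (I), and of nonempty bounded open intervals with rational endpoints in case (II). For $O\in\mathcal O$, set

$$
U(O):=\{t>0:u_t(O)>0\}.
$$

This set is open, because $t\mapsto u_t(O)$ is lower semicontinuous. We write $O\to O'$ if $\nu(O'-x)>0$ for every $x\in O$.

PROPOSITION 4.2. *Let $O\to O'$ and $0<\kappa<\theta$. Almost surely, the following holds for every compact interval $I\subseteq U(O)$ and all sufficiently large $k$, depending on $I$: every subinterval of $I$ of length $\tau_k^\kappa$ contains a closed interval of length $\tau_k$ which lies in $U(O')$.*

PROOF. *Step* 1. *The inflow.* Choose continuous functions $0\le\eta_n\uparrow\mathbf 1_{O'}$ with compact support in $O'$. In case (I), take $\eta_n=\mathbf 1_{O'}$. Put

$$
\Phi^n_t:=\int u_t(dx)\int_{|z|>1/n}\eta_n(x+z)\,\nu(dz).
$$

The inner integral is bounded and continuous in $x$, and it increases to $\nu(O'-x)$ as $n\to\infty$. The sets $\{t:\Phi^n_t>1/n\}$ are therefore open and increasing in $n$, and they cover $U(O)$.

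Let $S_n:=n\wedge\inf\{t:|u_t|\ge n\}$. By compactness, for every compact interval $I\subseteq U(O)$ there is $n$ such that

$$
(4.3)\qquad I\subseteq[0,S_n]\qquad\text{and}\qquad\Phi^n>1/n\ \text{ on }I.
$$

We fix $n$, on which the constants may depend, and treat all intervals satisfying (4.3).

*Step* 2. *Test functions.* For large $k$, we construct finitely many nonnegative test functions $\psi_j$, $j\in J\subset\mathbb Z$, with the following properties.

(a) Each $\psi_j$ is supported in $O'$, and $\psi_j\psi_{j'}=0$ when $j\ne j'$ have the same parity.

(b) The processes $Y^j:=\langle u,\psi_j\rangle$ satisfy (4.1) for $t<S_n$, with $K$ independent of $k$ and with $\sum_ja^j\ge\Phi^n/3$.

In case (I), the single function $\mathbf 1_{O'}$ will do, with $a=\Phi^n$. Indeed, the drift of $Y$ is at least $\Phi^n-(\nu(\mathbb Z^d)+\Lambda)Y$. Also, $\sigma(y)^2\le Cy^\beta$ on $[0,n]$, and $m^{2-\beta}=\tau\le1$.

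In case (II), let $\rho(x):=\cos(\pi x/2)\mathbf 1_{\{|x|\le1\}}$ and $\psi:=\rho^3\in C^2_b$. We claim that

$$
(4.4)\qquad \psi(x+z)+\psi(x-z)-2\psi(x)\ge-C(1\wedge z^2)\,\psi(x),\qquad x,z\in\mathbb R.
$$

This is clear if $|x|\ge1$ or $|z|\ge1$. Otherwise, since $\rho(y)\ge\cos(\pi y/2)$ for $|y|\le2$,

$$
\tfrac12\big(\rho(x+z)+\rho(x-z)\big)\ge\cos(\pi z/2)\,\rho(x)\ge0.
$$

By convexity of the cube on $[0,\infty)$, we get $\frac12(\psi(x+z)+\psi(x-z))\ge\cos^3(\pi z/2)\,\psi(x)$, which proves (4.4). Letting $z\to0$ also gives $\psi''\ge-C\psi$.

Set

$$
\psi_j(x):=\psi(x/\ell-j),\qquad J:=\{j\in\mathbb Z:\psi_j\eta_n\not\equiv0\}.
$$

Property (a) holds when $\ell$ is small. Since $\psi\ge1/3$ on $[-1/2,1/2]$, we have $\sum_{j\in J}\psi_j\ge\eta_n/3$.

We apply (4.4) and (3.3) to the second-order term of $L$ and to the jumps with $|z|\le1/n$. The remaining jumps have finite total rate. Hence, using the symmetry of $\nu$,

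$$
L\psi_j(x)\ge-C\ell^{-\alpha}\psi_j(x)+\int_{|z|>1/n}\psi_j(x+z)\,\nu(dz).
$$

As $\ell^\alpha=\tau$ and $f(y)\ge-\Lambda y$, the first inequality in (4.1) holds with

$$
a^j_t:=\int u_t(dx)\int_{|z|>1/n}\psi_j(x+z)\,\nu(dz),
$$

and $\sum_ja^j\ge\Phi^n/3$. The second inequality follows from Hölder's inequality and (2.3):

$$
\int\sigma(u_t)^2\psi_j^2\,dx\le C\int(u_t\psi_j)^\beta\,dx\le C\ell^{1-\beta}(Y^j_t)^\beta=\frac C\tau\,m^{2-\beta}(Y^j_t)^\beta.
$$

This proves (b).

*Step* 3. *Consecutive failures.* Divide time into blocks $\Delta_p:=[2p\tau,(2p+2)\tau]$, $p\ge0$. Let $G_p\in\mathcal F_{(2p+2)\tau}$ be the event that:

- $\Delta_p\subseteq[0,S_n]$;
- $\Phi^n>1/n$ on $\Delta_p$;
- $\sum_jY^j$ vanishes somewhere in the closed second half of $\Delta_p$.

By (a), the martingale parts of the $Y^j$ of a given parity are orthogonal. We apply Lemma 4.1, from time $2p\tau$, separately to the even and the odd indices, and combine the two bounds by the Cauchy–Schwarz inequality. On $G_p$, the integral of $\sum_ja^j$ over the first half of $\Delta_p$ is at least $\tau/(3n)$. Therefore,

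$$
\mathbb P(G_p\mid\mathcal F_{2p\tau})\le\exp(-c\tau/m).
$$

Let $N:=\lfloor\tau^{\kappa-1}/4\rfloor$. For large $k$, the probability that some $N$ consecutive events $G_p$ all occur is at most

$$
n\tau^{-1}\exp(-cN\tau/m)\le n\tau_k^{-1}\exp(-c'\tau_k^{\kappa-\theta}).
$$

This is summable in $k$, because $\kappa<\theta$. By the Borel–Cantelli lemma, a.s. there is no such run for large $k$.

Now let $I$ satisfy (4.3). For large $k$, a subinterval of $I$ of length $\tau^\kappa$ contains $N$ consecutive blocks, each of which meets the first two conditions in the definition of $G_p$. For one of these blocks, $\sum_jY^j$ must then be positive throughout the second half. By (a), this half lies in $U(O')$. $\square$

**5. Proof of Theorems 2.1 and 2.2.** We work on the event of probability one on which Proposition 3.4 holds, and Proposition 4.2 holds for all pairs $O\to O'$ and all rational $\kappa\in(0,\theta)$. Only the lower bounds remain, and the argument is now deterministic.

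Let $I\subseteq(0,\zeta)$ be a nonempty open interval. Since $u_t\ne0$ on $I$, there are $O_0\in\mathcal O$ and a compact interval $I_0\subseteq I\cap U(O_0)$ of length $t_0\in(0,1)$.

*Step* 1. *A chain of regions.* Fix $z\ne0$ in $\operatorname{supp}\nu$. If $O+z\subseteq O'$, then $O\to O'$. We can therefore choose a chain

$$
O_0\to O_1\to O_2\to\cdots
$$

in $\mathcal O$ such that the distance from $O_p$ to the origin tends to infinity. The set

$$
D:=I_0\cap\bigcap_{p\ge0}U(O_p)
$$

is then contained in $\mathcal E\cap I$.

If the walk is irreducible in case (I), or if $\operatorname{supp}\nu=\mathbb R$ in case (II), we choose instead a chain which visits every member of $\mathcal O$. Then $D\subseteq\mathcal E^*\cap I$. In all cases, it suffices to show that $\dim_{\rm H}D\ge\theta$ and $\dim_{\rm P}D=1$.

*Step* 2. *Hausdorff dimension.* We use the following standard estimate ([2], Example 4.6). Let $E_0\supseteq E_1\supseteq\cdots$ be finite unions of disjoint closed intervals, whose maximal length tends to zero. Suppose that each interval of $E_{p-1}$ contains at least $N_p\ge2$ intervals of $E_p$, and that the intervals of $E_p$ are separated by gaps of at least $\varepsilon_p$, where $0<\varepsilon_{p+1}<\varepsilon_p$. Then

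$$
(5.1)\qquad \dim_{\rm H}\bigcap_pE_p\ge\liminf_{p\to\infty}\frac{\log(N_1\cdots N_p)}{-\log(N_{p+1}\varepsilon_{p+1})}.
$$

Fix a rational $\kappa\in(0,\theta)$ and put $E_0:=I_0$. Suppose that $E_p\subseteq U(O_p)$ has been constructed and consists of finitely many intervals of length $t_p$. Choose $t_{p+1}=\tau_k$, with $k$ so large that Proposition 4.2 for $O_p\to O_{p+1}$ applies to each of these intervals, and

$$
\varepsilon_{p+1}:=t_{p+1}^\kappa\le t_p^{\,p+1}/12.
$$

Each interval of $E_p$ contains

$$
N_{p+1}:=\Big\lceil\frac{t_p}{3\varepsilon_{p+1}}\Big\rceil
$$

subintervals of length $\varepsilon_{p+1}$ separated by gaps of length $\varepsilon_{p+1}$. In each of them, select a closed interval of length $t_{p+1}$ which lies in $U(O_{p+1})$. The selected intervals form $E_{p+1}$.

By construction, $\bigcap_pE_p\subseteq D$. Moreover,

$$
N_{p+1}\varepsilon_{p+1}\ge\frac{t_p}3,\qquad N_p\ge\frac{t_{p-1}t_p^{-\kappa}}3,\qquad \frac{\log t_{p-1}}{\log t_p}\to0.
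$$

Hence (5.1) yields

$$
\dim_{\rm H}D\ge\liminf_{p\to\infty}\frac{\kappa\log(1/t_p)-\log(3/t_{p-1})}{\log(3/t_p)}=\kappa.
$$

Letting $\kappa\uparrow\theta$ gives $\dim_{\rm H}D\ge\theta$.

*Step* 3. *Packing dimension.* By Proposition 4.2, $U(O_{p+1})$ meets every nonempty open subset of $U(O_p)$. By induction, each of the open sets $U(O_0)\cap\cdots\cap U(O_p)$ is dense in $I_0$. Thus $D$ is residual in $I_0$.

By Baire's theorem, any countable cover of $D$ by bounded sets has a member whose closure contains an interval. That member has upper box dimension one. Since packing dimension equals modified upper box dimension ([2], Section 3.4), we conclude that $\dim_{\rm P}D=1$. Both theorems are proved. $\square$
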